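\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\mb}{\mathbf}

\begin{document}
\title{Capacity-Achieving Network Codes and MDS Array Codes with a Constant Number of XORs per Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Circular-shift linear network coding (LNC) of bounded degree spends a constant number of XORs per bit. However, it cannot attain the exact multicast capacity in general, and its block length must grow polynomially with the number $N$ of receivers. We show that constant complexity requires neither sacrifice. Every multicast network has a binary linear solution at rate exactly $1$ and block length $L=(\log N)^{2+o(1)}$ in which every local encoding kernel costs $O(L)$ XORs, with an absolute constant. The solution can be found in deterministic polynomial time. For a network of size $m$, we further prove that with $L$ polynomial in $m$, every receiver can also decode with $O(mL)$ XORs. As a consequence, for all $n$ and $k$ there are exactly maximum distance separable (MDS) $(n,k)$ array codes, with columns of $n^{O(1)}$ bits, whose encoding and erasure decoding both take linear time.
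\end{abstract}

\section{Introduction}
In a multicast network, one source sends $\omega$ binary sequences of length $L$ to each of $N$ receivers, over an acyclic graph whose edges carry $L$ bits each. Linear network coding (LNC) can deliver all $\omega L$ bits whenever the maximum flow to every receiver is $\omega$ \cite{LYC,KM}. A code that does so is a solution at rate $1$. One would like such a solution to have a short block length, and to make each coding operation about as cheap as adding two sequences, that is, a constant number of XORs per bit.

Each known construction gives up one of these goals. Scalar LNC over GF($2^L$) has rate $1$ and $L=O(\log N)$ \cite{Jaggi05}, but no known method multiplies by an arbitrary field element with a bounded number of XORs per bit. Circular-shift LNC \cite{Tang19} uses sums of at most $\delta$ cyclic permutation matrices as its kernels, where $\delta$ is called the degree. Sun, Tang, Li, Yang and Long \cite{Sun19}, whose work is our starting point, constructed such solutions at rate $\phi(L)/L$, with $\phi$ Euler's totient function, for all odd $L$ that satisfy a counting condition. For degree $1$ that condition requires $L\geq N$. Rate $1$ is impossible in general \cite{Tang19}. Jin \emph{et al.} \cite{Jin24} recovered rate $1$ by placing the circulant between two fixed matrices. For both classes, degree $\delta$ forces $L\geq N^{\Omega(1/\delta)}$ on some networks (see the remark in Section III). The permute-and-add codes of Jaggi, Cassuto and Effros \cite{JCE} approach rate $1$ with arbitrary permutations as kernels, but permutations cannot attain it \cite{Tang23}.

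The same difficulty appears in storage, where an exact solution is a maximum distance separable (MDS) array code. Linear-time codes are known when the MDS property is relaxed by a constant fraction \cite{AL,GI}. For MDS codes with $r$ parities, the encoders of \cite{Yu} use about $\log_2 r$ XORs per bit. Generic coefficients on a superconcentrator give an encoder with $O(n)$ field operations \cite{Li23}, but these are multiplications in an exponentially large field. Replacing them by shifts under the condition of \cite{Sun19} requires an exponential block length. To our knowledge, no MDS family of rate $1/2$ and polynomial column length was known to be encodable with a bounded number of XORs per bit.

This paper removes these tradeoffs. Its results are arranged as follows.
\begin{itemize}
\item Section II fixes the model. In Section III we prove that every multicast network has a solution at rate $1$, with $L=O(\log^2N\,(\log\log N)^2)$, whose kernels cost $O(1)$ XORs per bit. Neither bound depends on $\omega$ or on the size of the network, and $L=\Omega(\log N)$ is necessary. The construction is deterministic.
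\item In Section IV we prove that, at a polynomial block length, every receiver can decode with $O(mL)$ XORs, where $m$ is the size of the network. This is the order of the cost of adding up the inputs at all nodes once.
\item In Section V we obtain MDS array codes of every length and rate, with polynomial column length, that are encoded and erasure-decoded in linear time. This construction is randomized.
\end{itemize}

The idea is to run many short shift codes side by side. For a given receiver they fail on a subspace of small dimension. A correction of small rank repairs the failure wherever it lies, and it needs so few general field multiplications that they do not affect the order of the cost.

Several ingredients come from earlier work. Fixing kernels one at a time follows \cite{Jaggi05,HKM}. Linear-size hashing through a good code is due to Ishai \emph{et al.} \cite{IKOS}. Combining a sparse code with a few dense equations is familiar from Raptor codes \cite{Raptor}. The decoder uses zigzag decoding \cite{SG} and approximate triangulation \cite{RU}. The longer proofs and a list of notation are in the Appendix.

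\section{Preliminaries}
A network is a finite directed acyclic multigraph with edge set $E$. Its source $s$ has no incoming edges, and the set $\Out(s)$ of its outgoing edges has $\omega$ elements. A pair $(d,e)$ of edges is \emph{adjacent} if $d$ ends where $e$ starts. The \emph{size} $m$ of the network is $|E|$ plus the number of adjacent pairs.

There are $N$ receivers. A receiver $t$ reads a set $\In(t)$ of $\omega$ edges, and we fix $\omega$ edge-disjoint paths that start with the edges of $\Out(s)$ and end with those of $\In(t)$. Usually $\In(t)$ consists of the edges entering a node. We allow any set of edges with such paths, including paths of a single edge, so that a small network may have exponentially many receivers.

Each edge carries a row vector $\mb{x}_e\in\mathrm{GF}(2)^L$, and the edges of $\Out(s)$ carry the source data. A code assigns an $L\times L$ \emph{local encoding kernel} $\mb{K}_{d,e}$ to each adjacent pair, and
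\begin{equation}\label{eq:code}
\mb{x}_e=\sum\nolimits_{d:\,(d,e)\text{ adjacent}}\mb{x}_d\mb{K}_{d,e},\qquad e\notin\Out(s).
\end{equation}
The code is a \emph{solution at rate $1$} if every receiver can recover all $\omega L$ source bits.

Let $\mb{M}_t$ be the square block matrix with rows indexed by $E\setminus\In(t)$ and columns indexed by $E\setminus\Out(s)$. Its block $(d,e)$ is $\mb{I}$ if $d=e$, is $\mb{K}_{d,e}$ if $(d,e)$ is adjacent, and is zero otherwise. Moving the terms known to $t$ to the right side turns (\ref{eq:code}) into
\begin{equation}\label{eq:system}
[\mb{x}_d]_{d\notin\In(t)}\,\mb{M}_t=\mb{b}_t,
\end{equation}
where $\mb{b}_t$ is a linear function of the received vectors. The solutions of (\ref{eq:code}) correspond bijectively to the source data. Those that vanish on $\In(t)$ correspond to the left null vectors of $\mb{M}_t$. Hence \emph{$t$ can decode if and only if $\mb{M}_t$ is nonsingular.}

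The \emph{cost} $\chi(\mb{A})$ of a binary matrix is the least number of two-input XOR gates in a circuit for $\mb{u}\mapsto\mb{u}\mb{A}$. As in \cite{Tang19,Sun19}, rearranging bits is free. All constants hidden by $O(\cdot)$ are absolute.

For $J=2\cdot3^\nu$, the polynomial $z^J+z^{J/2}+1$ is irreducible over GF($2$), and its root $\alpha$ has order $3J/2$ \cite{vL}. Write $\F=\mathrm{GF}(2)(\alpha)$. This is the field that \cite{Sun19} attaches to block length $3^{\nu+1}$. We regard vectors and matrices over $\F$ as binary ones through the basis $1,\alpha,\ldots,\alpha^{J-1}$. Since $\alpha^{J+i}=\alpha^i+\alpha^{J/2+i}$, multiplication by $\alpha^w$ with $0\leq w\leq J/2$ is a circular shift followed by $w$ XORs.

We use four published results. The objects in F1, F2 and F4 can be constructed in polynomial time.
\begin{itemize}
\item[F1.] Multiplication by any fixed element of $\F$ costs $O(J\log^2J)$. This follows by fixing one factor in Sch\"onhage's bilinear multiplication algorithm \cite{Sch}.
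\item[F2.] There is an absolute constant $\rho\in(0,1)$ with the following property \cite{Spielman}. For every $S$ there is a binary $S\times S'$ matrix $\mb{G}$, with $S'=O(S)$ and $\chi(\mb{G})=O(S)$, such that $\mb{u}\mb{G}$ has at least $\rho S'$ nonzero entries for every binary $\mb{u}\neq\mb{0}$.
\item[F3.] Consider a nonempty family of subsets of a set with at most $m$ elements. If the elements receive independent uniform weights from $\{1,\ldots,W\}$, then the member of minimum weight is unique with probability at least $1-m/W$ \cite{MVV}.
\item[F4.] For every $n$ there is an \emph{$n$-superconcentrator} with $O(n)$ vertices and arcs \cite{Valiant,GG}. This is an acyclic graph with $n$ inputs of indegree zero and $n$ outputs, in which any $j$ inputs are joined to any $j$ outputs by $j$ vertex-disjoint paths.
\end{itemize}
In F2, the transposition principle \cite{BCS} also gives $\chi(\mb{G}^{\mathrm T})=O(S)$. A vector in $\F^S$ consists of $J$ binary coordinate vectors, on which $\mb{G}$ acts separately. So the weight bound holds for every nonzero $\mb{u}\in\F^S$, and applying $\mb{G}$ or $\mb{G}^{\mathrm T}$ over $\F$ costs $O(SJ)$. We write $\mb{g}_a$ for column $a$ of $\mb{G}$.

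\section{Solutions at Rate 1 with Linear-Cost Kernels}
\subsection{General Framework}
Let $L=SJ$ and view a data unit as a vector in $\F^S$. We call its $S$ coordinates \emph{lanes}. Every kernel has the form
\begin{equation}\label{eq:kernel}
\mb{K}=\mb{\Delta}+\sum_{i=1}^h y_i\,\mb{g}_{a_i}\mb{g}_{b_i}^{\mathrm T},
\qquad \mb{\Delta}=\mathrm{diag}(\alpha^{w_1},\ldots,\alpha^{w_S}),
\end{equation}
where $w_l\in\{1,\ldots,W\}$, $a_i,b_i\in\{1,\ldots,S'\}$ and $y_i\in\F\setminus\{0\}$. In a \emph{random kernel}, all these values are independent and uniform. The parameters depend on a positive integer $c$, which controls the failure probability. We always assume
\begin{equation}\label{eq:param}
h=\lceil 2c/\rho^2\rceil,\qquad 6S/c\leq W\leq J/2,\qquad 2^J>h2^c.
\end{equation}

To apply $\mb{K}$, first shift every lane. Separately, apply $\mb{G}$, multiply entry $a_i$ of the result by $y_i$ and add it into position $b_i$ of an initially zero vector, and then apply $\mb{G}^{\mathrm T}$. Adding the two results gives
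\begin{equation}\label{eq:cost}
\chi(\mb{K})=O(L+hJ\log^2J).
\end{equation}

\begin{example}
In the $(n,2)$-Combination Network, one node forms $n$ combinations of two source units $\mb{x}_1,\mb{x}_2$, and every pair of combinations is read by a receiver. If the combinations are $\mb{x}_1+\mb{x}_2\mb{K}_i$, then each $\mb{K}_i+\mb{K}_j$ with $i\neq j$ must be nonsingular. With the diagonal parts alone this fails once $n>W$, because two kernels must then have the same shift in any given lane. On the other hand, two random kernels share a shift in only $S/W$ lanes on average. The defect is small, but its location depends on the receiver. \hfill$\blacksquare$
\end{example}

We now show that (\ref{eq:kernel}) repairs such defects in general. Fix an arbitrary $S\times S$ matrix $\mb{B}$ over $\F$ and $\kappa\in\{0,1\}$. Put $\mb{D}=\mb{\Delta}+\kappa\mb{I}$, which is invertible because $\alpha^w\neq1$ for $1\leq w\leq W$. Define
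\begin{equation}\label{eq:Z}
\mb{Z}_i=\mb{I}+\Big(\mb{D}+\sum\nolimits_{j\leq i}y_j\mb{g}_{a_j}\mb{g}_{b_j}^{\mathrm T}\Big)\mb{B},\qquad 0\leq i\leq h,
\end{equation}
so that $\mb{Z}_h=\mb{I}+(\mb{K}+\kappa\mb{I})\mb{B}$. Call lane $l$ \emph{stalled} if the leading $l\times l$ and $(l-1)\times(l-1)$ submatrices of $\mb{D}^{-1}+\mb{B}$ have the same rank. This depends only on $w_1,\ldots,w_l$. Ranks and coranks in this section are over $\F$.

\begin{lemma}\label{lem:rank}
The following statements hold.
\begin{itemize}
\item[(a)] The corank of $\mb{Z}_0$ is at most the number of stalled lanes. Given $w_1,\ldots,w_{l-1}$, at most one value of $w_l$ stalls lane $l$.
\item[(b)] Given $\mb{Z}_{i-1}$, $a_i$ and $b_i$, at most one value of $y_i$ gives $\rank\mb{Z}_i<\rank\mb{Z}_{i-1}$.
\item[(c)] If $\mb{Z}_{i-1}$ is singular, then at least a fraction $\rho^2$ of the pairs $(a_i,b_i)$ give $\rank\mb{Z}_i=\rank\mb{Z}_{i-1}+1$ for every $y_i\neq0$.
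\end{itemize}
\begin{proof}
See Appendix-\ref{app:rank}.
\end{proof}
\end{lemma}

For a square matrix $\mb{Z}$, define the potential $\psi(\mb{Z})=2^{\corank\mb{Z}}$ if $\mb{Z}$ is singular, and $\psi(\mb{Z})=0$ otherwise. Raising the rank by one at least halves $\psi$.

\begin{lemma}\label{lem:prob}
For a random kernel $\mb{K}$, the matrix $\mb{I}+(\mb{K}+\kappa\mb{I})\mb{B}$ is singular with probability at most $2^{1-c}$.
\begin{proof}
By Lemma \ref{lem:rank}(a), each lane is stalled with conditional probability at most $1/W$. Thus $\mathbb{E}\,\psi(\mb{Z}_0)\leq(1+1/W)^S\leq e^{c/6}$.

Let $X_i=\psi(\mb{Z}_i)$ if the rank has not decreased in any of the steps $1,\ldots,i$, and let $X_i=0$ otherwise. Then $X_i\leq X_{i-1}$ always. By Lemma \ref{lem:rank}(c), $X_i\leq X_{i-1}/2$ with conditional probability at least $\rho^2$. Therefore
\[
\mathbb{E}X_h\leq e^{c/6}(1-\rho^2/2)^h\leq e^{-5c/6}\leq2^{-c}.
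\]
By Lemma \ref{lem:rank}(b), the rank decreases in some step with probability at most $h/(2^J-1)\leq2^{-c}$. If $\mb{Z}_h$ is singular, then either such a decrease occurred or $X_h\geq1$.
\end{proof}
\end{lemma}

We next connect these lemmas with the network. Suppose that kernels have been assigned to some adjacent pairs. The \emph{$t$-completion} of this assignment gives each remaining pair the kernel $\kappa_t\mb{I}$, where $\kappa_t=1$ if the pair lies on one of the fixed paths to $t$ and $\kappa_t=0$ otherwise. The $t$-completion of the empty assignment routes the source data to $t$, so its matrix $\mb{M}_t$ is nonsingular.

Suppose that $\mb{M}_t$ is nonsingular for the current $t$-completion, and that one more pair $(d,e)$ is assigned a kernel $\mb{K}$. If $d\in\In(t)$, then $\mb{M}_t$ does not change, and we put $\mb{B}_t=\mb{0}$. Otherwise $\mb{K}+\kappa_t\mb{I}$ is added to block $(d,e)$, and we let $\mb{B}_t$ be block $(e,d)$ of $\mb{M}_t^{-1}$. The identity $\det(\mb{I}+\mb{P}\mb{Q})=\det(\mb{I}+\mb{Q}\mb{P})$ shows that in both cases the new matrix $\mb{M}_t'$ satisfies
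\begin{equation}\label{eq:update}
\det\mb{M}_t'=\det\mb{M}_t\cdot\det\big(\mb{I}+(\mb{K}+\kappa_t\mb{I})\mb{B}_t\big).
\end{equation}

\begin{proposition}\label{prop:random}
If all adjacent pairs receive independent random kernels, then a given receiver fails to decode with probability at most $m2^{1-c}$.
\begin{proof}
Reveal the kernels one at a time. As long as the $t$-completion has a nonsingular matrix, $\mb{B}_t$ is determined by the kernels already revealed. Apply Lemma \ref{lem:prob} to (\ref{eq:update}) and take a union bound over at most $m$ steps.
\end{proof}
\end{proposition}

\subsection{Efficient Construction}
For $c$ at least a suitable absolute constant $c_0$, let $J$ be the least number of the form $2\cdot3^\nu$ with $J\geq2c$, and set
\begin{equation}\label{eq:short}
S=c\lceil\log_2J\rceil^2,\qquad W=6\lceil\log_2J\rceil^2.
\end{equation}
Then (\ref{eq:param}) holds, $L=O(c^2\log^2c)$, and (\ref{eq:cost}) gives $\chi(\mb{K})=O(L)$. The next algorithm removes both the randomness and the union bound over adjacent pairs.

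\begin{algorithm}\label{alg}
Use (\ref{eq:short}) with $c=\max\{c_0,\lceil\log_2N\rceil\}$, and fix a set $Y$ of $N+1$ nonzero elements of $\F$. Treat the adjacent pairs in any order. For the current pair, do the following.
\begin{enumerate}
\item Compute $\mb{B}_t$ and $\kappa_t$ for every receiver $t$. They define stalled lanes and matrices $\mb{Z}_{t,i}$ as in (\ref{eq:Z}).
\item For $l=1,\ldots,S$, choose $w_l$ to minimize $\sum_t2^{n_t(l)}$, where $n_t(l)$ is the number of lanes among the first $l$ that are stalled for $t$.
\item For $i=1,\ldots,h$, choose $a_i$, $b_i$ and $y_i\in Y$ to minimize $\sum_t\psi(\mb{Z}_{t,i})$.
\item Assign the kernel (\ref{eq:kernel}) to the pair. \hfill$\blacksquare$
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:enc}
Every multicast network with at most $N$ receivers, $N\geq4$, has a binary linear solution at rate $1$ with block length
\[
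L=O\big(\log^2N\,(\log\log N)^2\big)
\]
in which every local encoding kernel costs $O(L)$ XORs. Algorithm \ref{alg} finds such a solution in time polynomial in $m$ and $N$.
\begin{proof}
We show that $\mb{M}_t$ stays nonsingular for the $t$-completion, for every $t$. By Lemma \ref{lem:rank}(a) and averaging over $w_l$, each choice in Step 2) multiplies the minimized sum by at most $1+1/W$. Hence $\sum_t\psi(\mb{Z}_{t,0})\leq Ne^{c/6}$.

Consider iteration $i$ of Step 3). By Lemma \ref{lem:rank}(c) and averaging, some pair $(a_i,b_i)$ raises the rank for a set of receivers that carries at least a fraction $\rho^2$ of $\sum_t\psi(\mb{Z}_{t,i-1})$. For this pair, Lemma \ref{lem:rank}(b) gives a value $y_i\in Y$ that lowers the rank for no receiver. The minimizing choice therefore multiplies the sum by at most $1-\rho^2/2$. It follows that
\[
\sum\nolimits_t\psi(\mb{Z}_{t,h})\leq Ne^{c/6}(1-\rho^2/2)^h\leq2^ce^{-5c/6}<1.
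\]
Thus every $\mb{Z}_{t,h}$ is nonsingular, and (\ref{eq:update}) completes the induction. After the last pair, all $t$-completions equal the constructed code, so that code is a solution.

The bounds on $L$ and on the cost follow from (\ref{eq:short}). Each choice compares polynomially many candidates by Gaussian elimination.
\end{proof}
\end{theorem}

\noindent\textbf{Remark.} The $(n,2)$-Combination Network has $N=\binom n2$ receivers. In a solution at rate $1$, its $n$ combinations define $L$-dimensional subspaces of $\mathrm{GF}(2)^{2L}$ that pairwise meet only in zero. So $n\leq2^L+1$, and Theorem \ref{thm:enc} is optimal in $L$ up to essentially a square. Moreover, the $n$ combinations must use distinct pairs of kernels, at any rate above $1/2$. There are at most $(L+1)^\delta$ circular-shift kernels of degree $\delta$, so those codes need $(L+1)^{2\delta}\geq n$. The same count applies when each circulant is placed between two fixed matrices.

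\section{Linear-Cost Decoding}
A receiver in Theorem \ref{thm:enc} can decode by applying an $\omega S\times\omega S$ matrix over $\F$. This takes $\omega(\log N)^{1+o(1)}$ XORs per decoded bit. We now show that with longer blocks, the receiver can instead solve the sparse system (\ref{eq:system}) at a cost proportional to its size.

Let $H_t$ be the bipartite graph of the block pattern of $\mb{M}_t$. Its left vertices are $E\setminus\In(t)$, its right vertices are $E\setminus\Out(s)$, and its at most $m$ edges are the available pairs $(e,e)$ and adjacent pairs $(d,e)$. The graph has a perfect matching: take the adjacent pairs along the fixed paths to $t$, together with $(e,e)$ for every edge $e$ off these paths.

Each lane $l$ defines weights on $H_t$. A pair $(e,e)$ has weight $0$, and an adjacent pair has the exponent $w_l$ of its kernel as its weight. Call the lane \emph{good for $t$} if the perfect matching of minimum weight is unique, and \emph{bad} otherwise. A perfect matching is determined by its adjacent pairs. So by F3, with random kernels each lane is bad with probability at most $m/W$, independently of the other lanes.

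Let $\mb{A}_l$ be the matrix over $\F$ that has entry $\alpha^w$ at each edge of $H_t$ of weight $w$ in lane $l$, and zeros elsewhere. If the corrections in (\ref{eq:kernel}) are omitted and the coordinates are grouped by lanes, then $\mb{M}_t$ becomes the direct sum of $\mb{A}_1,\ldots,\mb{A}_S$.

\begin{lemma}\label{lem:lane}
Suppose that $W\geq2$ and $J\geq mW^2$. If lane $l$ is good for $t$, then $\mb{A}_l$ is invertible and $\chi(\mb{A}_l^{-1})=O(mJ)$.
\begin{proof}
See Appendix-\ref{app:lane}.
\end{proof}
\end{lemma}

\begin{example}
Consider $\mb{u}\left[\begin{smallmatrix}1&\alpha\\ \alpha&1\end{smallmatrix}\right]=\mb{b}$, and write $u_{i,\tau}$ for bit $\tau$ of $u_i$. The two matchings have weights $0$ and $2$. For $\tau\notin\{0,J/2\}$ the equations are
\[
u_{1,\tau}=b_{1,\tau}+u_{2,\tau-1},\qquad u_{2,\tau}=b_{2,\tau}+u_{1,\tau-1}.
\]
The top bits $u_{1,J-1}$ and $u_{2,J-1}$ enter at $\tau=0$ and $\tau=J/2$. Given these two bits, one sweep yields all the others. The decoder first sweeps with both set to zero, obtains their true values from the two unused equations at $\tau=J-1$, and sweeps again. \hfill$\blacksquare$
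\end{example}

\begin{theorem}\label{thm:dec}
Consider a network of size $m$ with $N$ receivers. Let $0<\epsilon<1$ and $c=\max\{c_0,\lceil\log_2(3mN/\epsilon)\rceil\}$. There is a choice of parameters with $L=O(m^6c^4\log^6(mc))$ for which independent random kernels have the following properties with probability at least $1-\epsilon$.
\begin{itemize}
\item[(a)] They form a solution at rate $1$, and each kernel costs $O(L)$ XORs.
\item[(b)] Every receiver recovers the source data with $O(mL)$ XORs.
\end{itemize}
The decoding circuit of a receiver can be computed from the code in time polynomial in $m$ and $c$.
\begin{proof}
Put $\lambda=\lceil\log_2(mc)\rceil^2$ and
\begin{equation}\label{eq:long}
S=mc^2\lambda,\qquad W=6mS/c=6m^2c\lambda.
\end{equation}
Let $J$ be the least number of the form $2\cdot3^\nu$ with $J\geq mW^2$. Then (\ref{eq:param}) holds if $c_0$ is large enough. Also $\log^2J=O(\lambda)$ and $L=O(m^6c^4\lambda^3)$, and (\ref{eq:cost}) gives $\chi(\mb{K})=O(L)$.

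A given receiver has at least $c$ bad lanes with probability at most
\[
\binom Sc\Big(\frac mW\Big)^c\leq\Big(\frac{eSm}{cW}\Big)^c=(e/6)^c\leq2^{-c}.
\]
Together with Proposition \ref{prop:random}, this shows that with probability at least $1-3mN2^{-c}\geq1-\epsilon$, every receiver has a nonsingular $\mb{M}_t$ and fewer than $c$ bad lanes. Appendix-\ref{app:dec} builds the required decoder from these two properties.
\end{proof}
\end{theorem}

There are at most $2^m$ distinct receivers, so a block length polynomial in $m$ serves all of them at once. The distribution of a kernel depends on the network only through bounds on $m$ and $N$. The nodes can therefore draw their kernels without coordination, as in random LNC \cite{Ho}.

\section{MDS Array Codes in Linear Time}
A binary $(n,k)$ \emph{MDS array code} with column length $L$ maps $k$ data columns of $L$ bits linearly to $n$ columns of $L$ bits, any $k$ of which determine the data. It is \emph{systematic} if the data columns are among the $n$ columns.

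\begin{theorem}\label{thm:mds}
For all $n>k\geq1$ there is a systematic binary $(n,k)$ MDS array code with column length $L=O(n^{10}\log^6n)$ such that
\begin{itemize}
\item[(a)] encoding takes $O(nL)$ XORs;
\item[(b)] the data can be recovered from any $k$ columns with $O(nL)$ XORs.
\end{itemize}
If only (a) is required, then $L=O(n^2\log^2n)$ suffices. In both cases, a randomized polynomial-time algorithm outputs such a code with probability at least $1-2^{-n}$.
\begin{proof}
Take an $n$-superconcentrator from F4, delete all but $k$ of its inputs, and mark $n-k$ outputs. Replace each vertex $v$ by an edge $e_v$. Replace each arc $(u,v)$ by an edge from the head of $e_u$ to the tail of $e_v$. Merge the tails of the $k$ input edges into a source $s$. Every arc contributes two adjacent pairs, so this network has size $m=O(n)$ and $\omega=k$. An empty sum in (\ref{eq:code}) is read as zero.

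The columns of the code are the vectors on the $k$ input edges and on the $n-k$ marked output edges. Consider any $k$ of these edges, of which $j$ are outputs and $k-j$ are inputs. The $j$ remaining inputs are joined to the $j$ chosen outputs by vertex-disjoint paths. These paths avoid all other inputs, since inputs have indegree zero. Together with $k-j$ paths of a single edge, they show that the chosen edges form a valid receiver.

Declare all these sets to be receivers, so that $N=\binom nk\leq2^n$. A solution at rate $1$ is then a systematic MDS array code. Evaluating (\ref{eq:code}) takes $O(L)$ XORs per adjacent pair, and hence $O(nL)$ in total.

Theorem \ref{thm:dec} with $\epsilon=2^{-n}$ has $c=O(n)$ and gives (a) and (b). For (a) alone, use Proposition \ref{prop:random} with the parameters (\ref{eq:short}) and $c=\max\{c_0,2n+\lceil\log_2(2m)\rceil\}$.
\end{proof}
\end{theorem}

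\noindent\textbf{Remark.} The sampled code has zero error for every erasure pattern; only its construction is randomized. The decoding circuit depends on the pattern and is computed once, in time $n^{O(1)}$. Interleaving $n^{O(1)}$ codewords makes this time smaller than the number of bits decoded. Thus, with columns still of polynomial length, the total running time on a random access machine is linear in the codeword length, including the processing of the erasure pattern.

\section{Summary and Concluding Remarks}
We showed that the exact multicast capacity can be attained with a constant number of XORs per bit in every coding operation, at block length $(\log N)^{2+o(1)}$. At a polynomial block length, decoding has the same order of cost as running the network once. Applied to superconcentrators, this gives MDS array codes with linear-time encoding and erasure decoding.

The results are asymptotic. The constants inherited from F2 and F4 and the exponents in Theorem \ref{thm:dec} are large, and we have not optimized them. Three questions remain open. The first is whether Theorem \ref{thm:enc} holds with $L=O(\log N)$. The second is whether the codes of Theorem \ref{thm:mds} can be constructed in deterministic polynomial time. The third is whether decoding can always be done with $O(1)$ XORs per decoded bit, which Theorem \ref{thm:dec} gives only when $m=O(\omega)$.

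\appendix
\subsection{Proof of Lemma \ref{lem:rank}}\label{app:rank}
(a) We have $\mb{Z}_0=\mb{D}(\mb{D}^{-1}+\mb{B})$. The ranks of the leading submatrices of $\mb{D}^{-1}+\mb{B}$ never decrease, and they increase at every lane that is not stalled. This proves the bound on the corank.

Let the leading $(l-1)\times(l-1)$ submatrix have rank $r$. Choose a nonsingular $r\times r$ submatrix of it, which is empty if $r=0$, and adjoin row $l$ and column $l$. The resulting determinant is an affine function of $(\alpha^{w_l}+\kappa)^{-1}$ with nonzero slope, and its coefficients do not depend on $w_l$. The values $(\alpha^w+\kappa)^{-1}$, $1\leq w\leq W$, are distinct because $\alpha$ has order $3J/2>W$. So the determinant vanishes for at most one $w_l$. For every other value the rank increases.

(b) The matrix $\mb{Z}_i-\mb{Z}_{i-1}$ is $y_i$ times a matrix of rank at most one. Hence every minor of $\mb{Z}_i$ is an affine function of $y_i$. Choose a nonzero minor of $\mb{Z}_{i-1}$ of maximum order. The corresponding affine function has a nonzero constant term, so it has at most one root.

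(c) Write $\mb{Z}=\mb{Z}_{i-1}=\mb{I}+\mb{K}'\mb{B}$. Choose a nonzero row vector $\mb{u}$ with $\mb{u}\mb{Z}=\mb{0}$ and a nonzero column vector $\mb{v}$ with $\mb{Z}\mb{v}=\mb{0}$. Then $\mb{v}=\mb{K}'\mb{B}\mb{v}$, so $\mb{B}\mb{v}\neq\mb{0}$. By F2 over $\F$, at least $\rho S'$ indices $a$ satisfy $\mb{u}\mb{g}_a\neq0$, and at least $\rho S'$ indices $b$ satisfy $\mb{g}_b^{\mathrm T}\mb{B}\mb{v}\neq0$.

Fix such $a$ and $b$, and let $y\neq0$. Suppose that $(\mb{Z}+y\mb{g}_a\mb{g}_b^{\mathrm T}\mb{B})\mb{v}'=\mb{0}$. Multiplying on the left by $\mb{u}$ gives $\mb{g}_b^{\mathrm T}\mb{B}\mb{v}'=0$, and then $\mb{Z}\mb{v}'=\mb{0}$. So the new right null space is the intersection of the old one with a hyperplane. That hyperplane does not contain $\mb{v}$, so the corank falls by exactly one.

\subsection{Proof of Lemma \ref{lem:lane}}\label{app:lane}
Let $\mb{A}_l$ have order $p\leq m$. Permute its columns so that the unique perfect matching of minimum weight is the diagonal, and write $w_{ij}\in\{0,\ldots,W\}$ for the weight of edge $(i,j)$.

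The determinant of $\mb{A}_l$ is the sum, over all perfect matchings, of $\alpha$ raised to the weight of the matching. This is a binary polynomial in $\alpha$ of degree at most $pW<J$, and its lowest term does not cancel. Hence $\mb{A}_l$ is invertible.

Let $\mb{R}$ be the $pJ\times pJ$ binary matrix of $\mb{A}_l$, with rows and columns indexed by pairs $(i,\tau)$, where $0\leq\tau<J$. It has at most $2mJ$ ones. If $\tau<J-W$, then row $(i,\tau)$ has its ones exactly in the columns $(j,\tau+w_{ij})$ for the edges $(i,j)$, because no reduction modulo $z^J+z^{J/2}+1$ occurs.

Let $\mb{R}_{11}$ be the submatrix formed by the rows $(i,\tau)$ and the columns $(i,\tau+w_{ii})$ with $\tau<J-W$. Give column $(i,\tau+w_{ii})$ the new label $(i,\tau)$. Then $\mb{R}_{11}$ has ones on its diagonal. Every other one lies in a row $(i,\tau)$ and a column $(j,\tau+w_{ij}-w_{jj})$, for an edge $(i,j)$ with $i\neq j$.

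Regard these off-diagonal ones as arcs. We claim that they form no directed cycle. A cycle would project to a closed walk $i_0,i_1,\ldots,i_q=i_0$, with consecutive indices distinct, such that
\[
\sum\nolimits_{a=1}^q\big(w_{i_{a-1}i_a}-w_{i_ai_a}\big)=0.
\]
This walk decomposes into simple cycles. Exchanging the diagonal matching along any one of them gives a different perfect matching, whose excess weight is that cycle's contribution to the sum. Each contribution is positive by uniqueness of the minimum, which is a contradiction.

Thus $\mb{R}_{11}$ is triangular with unit diagonal after reordering, and substitution gives $\chi(\mb{R}_{11}^{-1})=O(mJ)$. Write
\[
\mb{R}=\begin{bmatrix}\mb{R}_{11}&\mb{R}_{12}\\ \mb{R}_{21}&\mb{R}_{22}\end{bmatrix},
\qquad \mb{\Sigma}=\mb{R}_{22}+\mb{R}_{21}\mb{R}_{11}^{-1}\mb{R}_{12}.
\]
The Schur complement $\mb{\Sigma}$ is invertible because $\mb{R}$ and $\mb{R}_{11}$ are. Its order is $pW$, so $\chi(\mb{\Sigma}^{-1})\leq(pW)^2\leq mJ$. The solution of $[\mb{u}_1~\mb{u}_2]\mb{R}=[\mb{b}_1~\mb{b}_2]$ is
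\[
\mb{u}_2=(\mb{b}_2+\mb{b}_1\mb{R}_{11}^{-1}\mb{R}_{12})\mb{\Sigma}^{-1},
\qquad
\mb{u}_1=(\mb{b}_1+\mb{u}_2\mb{R}_{21})\mb{R}_{11}^{-1}.
\]
Each factor costs $O(mJ)$, which proves the lemma.

\subsection{The Decoder in Theorem \ref{thm:dec}}\label{app:dec}
Use the parameters (\ref{eq:long}). Suppose that $\mb{M}_t$ is nonsingular and that $t$ has fewer than $c$ bad lanes. Forming $\mb{b}_t$ in (\ref{eq:system}) takes at most $m$ applications of kernels and $m$ additions, and so costs $O(mL)$. Every source unit is either received directly or is one of the unknowns of (\ref{eq:system}). It therefore suffices to prove $\chi(\mb{M}_t^{-1})=O(mL)$.

Let $p=|E|-\omega$. Let $\mb{A}$ be the $pS\times pS$ matrix over $\F$ that acts as $\mb{A}_l$ on each good lane and as $\mb{I}_p$ on each bad lane. By Lemma \ref{lem:lane}, $\mb{A}$ is invertible and
\[
\chi(\mb{A}^{-1})=S\cdot O(mJ)=O(mL).
\]

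We can write $\mb{M}_t=\mb{A}+\mb{U}\mb{V}$, where the columns of $\mb{U}$ and the matching rows of $\mb{V}$ are of two kinds.
\begin{itemize}
\item For each adjacent pair $(d,e)$ that occurs in $\mb{M}_t$, and each term $y_i\mb{g}_{a_i}\mb{g}_{b_i}^{\mathrm T}$ of its kernel, $\mb{U}$ has the column $\mb{g}_{a_i}$ placed in block $d$, and $\mb{V}$ has the row $y_i\mb{g}_{b_i}^{\mathrm T}$ placed in block $e$.
\item For each bad lane $l$, $\mb{U}$ has $p$ columns that select this lane, and $\mb{V}$ has the $p$ rows of $\mb{A}_l+\mb{I}_p$ placed in this lane.
\end{itemize}
The number $r$ of columns of $\mb{U}$ satisfies $r\leq mh+pc=O(mc)$.

To apply $\mb{U}$, apply $\mb{G}$ to each of the $p$ blocks and select coordinates. This costs $O(mL)$. To apply $\mb{V}$, perform at most $mh$ field multiplications and additions, apply $\mb{G}^{\mathrm T}$ once per block, and apply fewer than $c$ sparse matrices $\mb{A}_l+\mb{I}_p$. This costs
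\[
O(mhJ\lambda+mL+cmJ)=O(mL).
\]

Put $\mb{C}=\mb{I}_r+\mb{V}\mb{A}^{-1}\mb{U}$. Since $\det\mb{M}_t=\det\mb{A}\cdot\det\mb{C}$, the matrix $\mb{C}$ is invertible. Applying its inverse entry by entry and using F1 gives
\[
\chi(\mb{C}^{-1})=O(r^2J\log^2J)=O(m^2c^2\lambda J)=O(mSJ)=O(mL).
\]
In characteristic $2$, the Woodbury identity reads
\[
\mb{M}_t^{-1}=\mb{A}^{-1}+\mb{A}^{-1}\mb{U}\mb{C}^{-1}\mb{V}\mb{A}^{-1}.
\]
Every factor on the right costs $O(mL)$, and hence so does $\mb{M}_t^{-1}$.

To build the circuit, one finds minimum-weight perfect matchings and tests their uniqueness, sorts acyclic graphs topologically, and computes $\mb{C}^{-1}$ and the matrices $\mb{\Sigma}^{-1}$ by Gaussian elimination. All of this takes time polynomial in $m$ and $c$.

\subsection{List of Notation}
\noindent
\begin{tabular}{ll}
$\omega,\ N,\ m$: & the number of source units, the number of receivers, and the network size.\\
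$L,\ S,\ J$: & the block length, the number of lanes, and the bits per lane; $L=SJ$.\\
$\F,\ \alpha$: & the field GF($2^J$) and a root of $z^J+z^{J/2}+1$.\\
$W,\ h$: & the largest shift and the number of correction terms in a kernel.\\
$c$: & the integer that controls the failure probability.\\
$\mb{G},\ \mb{g}_a,\ \rho$: & the generator matrix in F2, its columns, and its relative distance.\\
$\chi(\mb{A})$: & the least number of XORs needed to apply $\mb{A}$.\\
$\mb{M}_t,\ H_t$: & the matrix of the system solved by receiver $t$, and its bipartite graph.\\
$\mb{A}_l$: & the part of $\mb{M}_t$ in lane $l$ when the corrections are omitted.
\end{tabular}

\end{document}
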